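\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Root subgroups and superrigidity]{Root subgroups and homomorphism superrigidity into mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mimura proved that finite index subgroups of $\SL_m(\Z[t_1,\ldots,t_k])$, $m\geq 3$, and of $\Sp_{2m}(\Z[t_1,\ldots,t_k])$, $m\geq 2$, have only finite images in mapping class groups and in $\Out(F_n)$. We give a short proof which treats both families at once. It uses no property $(\mathrm{T})$, no bounded cohomology, no subgroup classification and no ideals. The main point is a direct argument that a quotient of an elementary Chevalley group of rank at least $2$ is finite as soon as its root subgroups are finite. The proof works over arbitrary rings, and for every virtually torsion-free target without Heisenberg subgroups.
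\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}
Throughout, $k,g,l\geq 0$ and $n\geq 2$ are integers. We write $\Sigma_{g,l}$ for the closed connected oriented surface of genus $g$ with $l$ punctures, $\Sigma_g$ for $\Sigma_{g,0}$, and $F_n$ for the free group of rank $n$. Rings are associative and unital. The identity of a group is $e$, and $[u,v]=uvu^{-1}v^{-1}$.

A group $\Gamma$ has \textit{homomorphism superrigidity} into a group $H$ if all homomorphisms $\Gamma\to H$ have finite image. For mapping class groups and outer automorphism groups of free groups, the model result is due to Farb, Kaimanovich and Masur, and to Bridson and Wade, respectively.

\begin{thm}[\cite{KaMa}, \cite{FaMas}; \cite{BrWa}]\label{thm:lattice}
Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group of real rank at least $2$, with finite center and no compact factors. Then $\Gamma$ has homomorphism superrigidity into $\MCG(\Sigma_g)$ and into $\Out(F_n)$.
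\end{thm}

Mimura obtained the same conclusion for the \textit{universal lattices} and the \textit{symplectic universal lattices}, the two families in the next statement. Our purpose is to give a simpler proof of it.

\begin{mthm}[Mimura {\cite[Theorem 1]{Mim1}}]\label{mthm:main}
Let $G$ be $\SL_m(\Z[t_1,\ldots,t_k])$ with $m\geq 3$, or $\Sp_{2m}(\Z[t_1,\ldots,t_k])$ with $m\geq 2$, and let $\Gamma\leqslant G$ have finite index. Then every homomorphism from $\Gamma$ to $\MCG(\Sigma_{g,l})$, to $\Out(F_n)$ or to $\Aut(F_n)$ has finite image.
\end{mthm}

We first describe the difficulty. Elementary matrices are distorted, and it is a familiar idea to deduce that a homomorphism must kill some of them; see \cite{Pol} and \cite{FrHa} for this idea with other targets. For a lattice, the Margulis normal subgroup theorem then shows that the kernel has finite index. That theorem is false for $G$ when $k\geq 1$, as the substitution $t_1\mapsto 0$ shows.

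Two ways around this appear in the literature. The first, in \cite{Mim1} and in its extension \cite{Mim2} to Chevalley groups, goes through quasi-cocycles. It needs property $(\mathrm{T})$ for $G$ \cite{EJK}, a relative form of property $(\mathrm{TT})$, and a bounded generation theorem for conjugates of elementary matrices. On the side of the targets it needs unbounded quasi-cocycles and the classification of subgroups. The second, in \cite[Section 8]{Mim1}, is much shorter. It kills elementary matrices by distortion, finds an ideal of finite index by a theorem of Lewin, and quotes the finiteness of Steinberg groups over finite rings. As explained at the end of that section, it does not cover the symplectic groups, because the parameters of the killed matrices are not known to be closed under multiplication. Similarly, the ideal constructed for type $C_m$ in \cite[Section 3]{RaRa} requires $2$ to be invertible.

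We start as in the second approach, but we never form an ideal or a quotient ring. From the targets we need only the following property.

\begin{defn}\label{def:HF}
A group $H$ is \textit{Heisenberg-free} if it is torsion-free and, for all $u,v\in H$ such that $[u,v]$ commutes with $u$ and $v$, we have $[u,v]=e$.
\end{defn}

The next statements concern the following class of groups, whose root subgroups are recalled in Subsection~\ref{subsec:root}.
\begin{itemize}
\item[$(*)$] $G$ is the elementary Chevalley group $\mathrm{E}(\Phi,A)$, where $\Phi$ is a reduced irreducible root system of rank at least $2$ and $A$ is a commutative ring; or $G$ is the elementary group $\mathrm{E}_m(A)$, where $m\geq 3$ and $A$ is any ring.
\end{itemize}
The proof of Theorem~\ref{mthm:main} has two ingredients.

\begin{thm}\label{thm:kill}
Let $G$ be as in $(*)$, and let $\Gamma\trianglelefteq G$ have finite index. There is a subgroup $K\leqslant\Gamma$, normal in $G$, which contains a finite index subgroup of each root subgroup and is killed by every homomorphism from $\Gamma$ to a Heisenberg-free group.
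\end{thm}

\begin{thm}\label{thm:finite}
Let $G$ be as in $(*)$. If $K\trianglelefteq G$ contains a finite index subgroup of each root subgroup, then $K$ has finite index in $G$.
\end{thm}

Theorem~\ref{thm:finite} is our substitute for the normal subgroup theorem. In $G/K$, a rank one subgroup acts by conjugation on two finite groups which together generate $G/K$. It is therefore central-by-finite, and then finite by Schur's theorem. The rank reduction argument of Tavgen \cite{Tav} passes from these subgroups to the whole group. Remark~\ref{rem:credit} gives further credits. Together the two theorems yield a more general result.

\begin{mthm}\label{mthm:general}
Let $G$ be as in $(*)$, and let $\Gamma\leqslant G$ have finite index. Then $\Gamma$ has homomorphism superrigidity into every group which has a Heisenberg-free subgroup of finite index.
\end{mthm}

For the targets in Theorem~\ref{mthm:main}, this also recovers the case of noncommutative universal lattices \cite[Theorem 3]{Mim1} and that of Chevalley groups \cite{Mim2}. We do not reprove the measure equivalence statements or the fixed point properties in those papers.

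Apart from textbook facts, we quote two kinds of results: the targets are virtually torsion-free and have undistorted cyclic subgroups (Theorem~\ref{thm:target}), and the two matrix groups are generated by elementary matrices (Theorem~\ref{thm:gen}). These are substantial theorems, but the short argument for $\SL_m$ in \cite{Mim1} already needs inputs of both kinds. Theorems~\ref{thm:kill} and~\ref{thm:finite} are proved in full, without using them.

\bigskip

\textbf{Organization of this paper}: Section~\ref{sec:prem} collects the facts that we quote. Theorem~\ref{thm:kill} is proved in Section~\ref{sec:kill}, and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}. In Section~\ref{sec:main} we deduce Theorems~\ref{mthm:main} and~\ref{mthm:general}.

\section{Preliminaries}\label{sec:prem}
\subsection{Mapping class groups and automorphism groups of free groups}\label{subsec:MCG}

\begin{thm}\label{thm:target}
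Let $H$ be $\MCG(\Sigma_g)$ with $g\geq 2$, or $\Out(F_n)$, and let $|\cdot|$ be the word length for a finite generating set of $H$.
\begin{enumerate}[$(i)$]
\item $($\cite[Chapter 6]{FaMar}$;$ \cite{BaTa}$)$ The group $H$ has a torsion-free subgroup of finite index, namely the kernel of its action on first homology with coefficients in $\Z/3\Z$.
\item $($Farb--Lubotzky--Minsky \cite{FLM}$;$ Alibegovi\'c \cite[Theorem 1.1]{Ali}$)$ If $c\in H$ has infinite order, then $\lim_{r\to\infty}|c^r|/r>0$.
\end{enumerate}
\end{thm}

The following consequence is well known.

\begin{lem}\label{lem:target}
Each of $\MCG(\Sigma_{g,l})$, $\Out(F_n)$ and $\Aut(F_n)$ has a Heisenberg-free subgroup of finite index.
\end{lem}

\begin{proof}
Let $H$ be as in Theorem~\ref{thm:target}, and let $H_0$ be the subgroup in $(i)$. Suppose that $u,v\in H_0$ and that $c=[u,v]$ commutes with both. Then $c^{r^2}=[u^r,v^r]$, so $|c^{r^2}|\leq 2r(|u|+|v|)$. By $(ii)$, $c$ has finite order, and hence $c=e$.

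The remaining groups are finite if $g=0$ and $l\leq 2$, and otherwise embed in a group already treated. Indeed, $\MCG(\Sigma_1)\leqslant\Out(F_2)$; $\MCG(\Sigma_{g,l})\leqslant\Out(F_{2g+l-1})$ if $l\geq 1$ and $2g+l\geq 3$ \cite[Chapter 8]{FaMar}; and $\Aut(F_n)\leqslant\Out(F_{n+1})$.
\end{proof}

\subsection{Root subgroups}\label{subsec:root}
Let $\Phi$ be a reduced irreducible root system of rank at least $2$. Fix a set of simple roots, and let $\Phi^+$ be the set of positive roots. The \textit{height} of a root is the sum of its coefficients in the simple roots. We write $s_\alpha$ for the reflection in $\alpha$, and $W$ for the Weyl group. We use three facts from \cite[Section 10]{Hum}.
\begin{enumerate}[(W1)]
\item The simple reflections generate $W$, and every $W$-orbit in $\Phi$ contains a simple root.
\item Every non-simple positive root is a sum of two positive roots.
\item For every simple root $\alpha$ there is a simple root $\beta\neq\alpha$ such that $s_\beta\alpha=\alpha+r\beta$ with $r\geq 1$. (Take a neighbor of $\alpha$ in the Dynkin diagram.)
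\end{enumerate}

The group $\mathrm{E}(\Phi,A)$ is generated by the \textit{root subgroups} $X_\alpha=\{x_\alpha(a):a\in A\}$, $\alpha\in\Phi$. All that we use about it is the following list of standard relations \cite[Chapter 3]{Stb}, \cite[Section 3]{Ste}.
\begin{enumerate}[(R1)]
\item $x_\alpha(a)x_\alpha(b)=x_\alpha(a+b)$.
\item If $\beta\neq-\alpha$, then
$$
[x_\alpha(a),x_\beta(b)]=\prod_{\substack{i,j\geq 1\\ i\alpha+j\beta\in\Phi}}x_{i\alpha+j\beta}(N_{\alpha\beta ij}\,a^ib^j).
$$
The factors are ordered by increasing $i+j$, the $N_{\alpha\beta ij}$ are integers independent of $A$, $a$, $b$, and $N_{\alpha\beta 11}\neq 0$ if $\alpha+\beta\in\Phi$.
\item The element $w_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ satisfies $w_\alpha X_\beta w_\alpha^{-1}=X_{s_\alpha\beta}$ for all $\beta\in\Phi$.
\end{enumerate}

Let $e_{i,j}$ denote the matrix units. For $\Phi=A_{m-1}$ we take $x_{\ve_i-\ve_j}(a)=I_m+ae_{i,j}$, and the group is $\mathrm{E}_m(A)$. Here $A$ may be noncommutative. The only change is that in (R2) the product $ab$ becomes $ba$ for some pairs of roots, which affects nothing below. For $\Phi=C_m$ we take, with $i\neq j$,
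\begin{gather*}
x_{\ve_i-\ve_j}(a)=I_{2m}+a(e_{i,j}-e_{m+j,m+i}),\qquad x_{2\ve_i}(a)=I_{2m}+ae_{i,m+i},\\
x_{\ve_i+\ve_j}(a)=I_{2m}+a(e_{i,m+j}+e_{j,m+i}),\qquad x_{-\alpha}(a)={}^tx_\alpha(a),
\end{gather*}
and the group is the elementary symplectic group $\mathrm{Ep}_{2m}(A)$.

\begin{thm}[Suslin \cite{Sus}; Grunewald--Mennicke--Vaserstein \cite{GMV}]\label{thm:gen}
For $A=\Z[t_1,\ldots,t_k]$, we have $\SL_m(A)=\mathrm{E}_m(A)$ if $m\geq 3$, and $\Sp_{2m}(A)=\mathrm{Ep}_{2m}(A)$ if $m\geq 2$.
\end{thm}

\section{Heisenberg-free targets kill root elements}\label{sec:kill}
Let $G$ and $\Gamma$ be as in Theorem~\ref{thm:kill}, and put $d=[G:\Gamma]$. Since $\Gamma$ is normal, $x_\alpha(da)=x_\alpha(a)^d$ lies in $\Gamma$ for all $\alpha\in\Phi$ and $a\in A$.

The idea is already visible in $\Sp_4$. With simple roots $\alpha=\ve_1-\ve_2$ and $\beta=2\ve_2$, we have
\begin{align*}
[x_\alpha(da),x_{\alpha+\beta}(d)]&=x_{2\alpha+\beta}(2d^2a),\\
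[x_\alpha(da),x_\beta(d)]&=x_{\alpha+\beta}(d^2a)\,x_{2\alpha+\beta}(d^3a^2).
\end{align*}
The first line is a Heisenberg relation. The second becomes one after $X_{2\alpha+\beta}\cap\Gamma$ has been killed. The factor $2$ does no harm in a torsion-free target.

\begin{lem}\label{lem:kill}
Let $f\colon\Gamma\to H$ be a homomorphism to a Heisenberg-free group. Then $f$ kills $X_\gamma\cap\Gamma$ for every non-simple positive root $\gamma$.
\end{lem}

\begin{proof}
By descending induction, we may assume the claim for all roots of greater height than $\gamma$. Let $x_\gamma(a)\in\Gamma$. Write $\gamma=\alpha+\beta$ with $\alpha,\beta\in\Phi^+$, by (W2), and put
$$
N=N_{\alpha\beta 11}\neq 0,\quad u=f(x_\alpha(da)),\quad v=f(x_\beta(d)),\quad c=f(x_\gamma(Nd^2a)).
$$
Apply (R2) to each pair among $x_\alpha(da)$, $x_\beta(d)$ and $x_\gamma(Nd^2a)$. Every factor that occurs has its parameter in $dA$, and so lies in $\Gamma$. Apart from the first factor $x_\gamma(Nd^2a)$ of $[x_\alpha(da),x_\beta(d)]$, every factor belongs to a root of greater height than $\gamma$, and so is killed by $f$. Therefore
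$$
[u,v]=c,\qquad [u,c]=[v,c]=e,
$$
which forces $c=e$. As $c=f(x_\gamma(a))^{Nd^2}$ and $H$ is torsion-free, $f(x_\gamma(a))=e$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:kill}$]
Let $K\leqslant\Gamma$ be generated by the $G$-conjugates of the groups $X_\gamma\cap\Gamma$, with $\gamma$ positive and non-simple. If $f\colon\Gamma\to H$ is a homomorphism to a Heisenberg-free group and $y\in G$, then Lemma~\ref{lem:kill} applies to the homomorphism $h\mapsto f(yhy^{-1})$ from $\Gamma$ to $H$. Hence $f$ kills $K$.

By (W1) and (W3), every root $\delta$ is in the $W$-orbit of a non-simple positive root $\gamma$. By (R3), $X_\delta\cap\Gamma$ is then $G$-conjugate to $X_\gamma\cap\Gamma$. So $K$ contains $X_\delta\cap\Gamma$, which has index at most $d$ in $X_\delta$.
\end{proof}

\section{Finite root subgroups imply finiteness}\label{sec:finite}
Let $K$ be as in Theorem~\ref{thm:finite}, and put $Q=G/K$. In this section $X_\alpha$ and $w_\alpha$ denote the images in $Q$, so that every $X_\alpha$ is finite.

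\subsection{Key observation}
Let $U^{\pm}=\langle X_{\pm\beta}:\beta\in\Phi^+\rangle$. These two groups are finite. Indeed, for $h\geq 1$ let $U_h$ be generated by the $X_\beta$ with $\beta$ of height at least $h$. By (R2), $U_{h+1}$ is normal in $U_h$, and $U_h/U_{h+1}$ is abelian. This quotient is generated by finitely many finite groups, so it is finite. Since $U_h$ is trivial for large $h$, the group $U^+=U_1$ is finite. The same argument applies to $U^-$.

For a simple root $\alpha$, put
$$
L_\alpha=\langle X_\alpha,X_{-\alpha}\rangle,\qquad
V_\alpha^{\pm}=\langle X_{\pm\beta}:\beta\in\Phi^+\setminus\{\alpha\}\rangle\leqslant U^{\pm}.
$$
A root $\beta\in\Phi^+\setminus\{\alpha\}$ has a positive coefficient at some simple root other than $\alpha$. So does every root $\pm i\alpha+j\beta$ with $i,j\geq 1$, which therefore lies in $\Phi^+\setminus\{\alpha\}$. By (R2), and by symmetry for the negative roots,
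\begin{equation}\label{eq:levi}
L_\alpha\text{ normalizes }V_\alpha^+\text{ and }V_\alpha^-,\qquad\text{and}\qquad U^{\pm}=X_{\pm\alpha}V_\alpha^{\pm}.
\end{equation}

\begin{lem}\label{lem:key}
For every simple root $\alpha$, the group $L_\alpha$ is finite.
\end{lem}

\begin{proof}
The group $M=\langle V_\alpha^+,V_\alpha^-\rangle$ contains $X_\delta$ for all $\delta\neq\pm\alpha$. With $\beta$ as in (W3), it thus contains $w_\beta$ and $X_{\pm s_\beta\alpha}$. By (R3) it contains $X_{\pm\alpha}$ as well. Hence $M=Q$.

By \eqref{eq:levi}, conjugation defines a homomorphism
$$
L_\alpha\longrightarrow\Aut(V_\alpha^+)\times\Aut(V_\alpha^-)
$$
to a finite group. Its kernel centralizes $M=Q$, so the center of $L_\alpha$ has finite index. Schur's theorem \cite[10.1.4]{Rob} says that a group whose center has finite index has finite commutator subgroup. The abelianization of $L_\alpha$ is finite too, being generated by two finite groups. Thus $L_\alpha$ is finite.
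\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
We now run Tavgen's argument in $Q$. For a subset $S\subseteq Q$, let $S^r$ be the set of products of $r$ elements of $S$.

\begin{proof}
The sets $(X_\alpha X_{-\alpha})^r$ increase with $r$, and their union is $L_\alpha$. By Lemma~\ref{lem:key} we can choose $r$ such that $L_\alpha=(X_\alpha X_{-\alpha})^r$ for all simple roots $\alpha$. Consider the finite set
$$
Y=(U^+U^-)^r.
$$
Let $\alpha$ be simple. By \eqref{eq:levi} we have $VX=XV$ for $X\in\{X_\alpha,X_{-\alpha}\}$ and $V\in\{V_\alpha^+,V_\alpha^-\}$, and hence
$$
Y=(X_\alpha V_\alpha^+X_{-\alpha}V_\alpha^-)^r=(X_\alpha X_{-\alpha})^r(V_\alpha^+V_\alpha^-)^r=L_\alpha(V_\alpha^+V_\alpha^-)^r.
$$
It follows that $L_\alpha Y=Y$. The subgroup generated by all the $L_\alpha$ contains $X_\alpha$ and $w_\alpha$ for every simple $\alpha$, so it is $Q$, by (W1) and (R3). Thus $QY=Y$. Since $e\in Y$, we conclude that $Q=Y$ is finite.
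\end{proof}

\begin{rem}\label{rem:credit}
The displayed rearrangement of $Y$ is due to Tavgen \cite{Tav}; see also \cite{VSS} and \cite[Section 2]{RaRa}. In those papers it is applied to Chevalley groups themselves, and the factorization in small rank comes from special properties of the ring. Here that factorization comes from Lemma~\ref{lem:key}, which does not involve the ring. The device of leaving a root out of a generating set in order to prove that elements commute is also known; see \cite[Section 4]{RaRa}. The closest earlier statement to Theorem~\ref{thm:finite} that we know is the finiteness of Steinberg groups over finite rings \cite{KaSa}, \cite{Rap}. We have not used it.
\end{rem}

\section{Proofs of Theorem~\ref{mthm:main} and Theorem~\ref{mthm:general}}\label{sec:main}

\begin{proof}[Proof of Theorem~$\ref{mthm:general}$]
Let $f\colon\Gamma\to H$ be a homomorphism, and let $H_0\leqslant H$ be Heisenberg-free of finite index. The intersection $\Gamma_0$ of the $G$-conjugates of $f^{-1}(H_0)$ is a finite index normal subgroup of $G$, and $f(\Gamma_0)\leqslant H_0$. Apply Theorem~\ref{thm:kill} to $\Gamma_0$. The resulting subgroup $K$ lies in the kernel of $f$, and it has finite index in $G$ by Theorem~\ref{thm:finite}. Hence $f(\Gamma)$ is finite.
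\end{proof}

\begin{proof}[Proof of Theorem~$\ref{mthm:main}$]
The group $G$ is as in $(*)$ by Theorem~\ref{thm:gen}, and the targets satisfy the hypothesis of Theorem~\ref{mthm:general} by Lemma~\ref{lem:target}.
\end{proof}

\begin{rem}
Theorem~\ref{mthm:general} fails if either half of Definition~\ref{def:HF} is dropped, as identity maps show. The group $\SL_3(\Z)$ is virtually torsion-free. The group $\SL_3(\mathbb{F}_p[t])$ has no subgroup isomorphic to the integral Heisenberg group. Indeed, if $c=[u,v]$ commutes with $u$ and $v$, then $c$ has determinant $1$ on each of its generalized eigenspaces. Its eigenvalues are thus roots of unity, and in characteristic $p$ this forces $c$ to have finite order.
\end{rem}

\end{document}
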